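\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title[An elementary proof of the $3d+1$ vertex bound]{An elementary proof of the $3d+1$ vertex bound for manifolds with non-free fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pave\v{s}i\'c proved that a combinatorial triangulation of a closed $d$-manifold ($d\ge 3$) with non-free fundamental group has at least $3d+1$ vertices. His proof rests on a theorem of Dranishnikov, Katz and Rudyak about Lusternik-Schnirelmann category. We give a short proof whose only tool is the Seifert-van Kampen theorem. A small modification gives the same bound for triangulations that are not combinatorial.
\end{abstract}

\maketitle

\section{Introduction and results}

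In this paper manifolds are closed and connected. A \emph{triangulation} of a $d$-manifold $M$ is a simplicial complex $K$ whose underlying space is homeomorphic to $M$. It is \emph{combinatorial} if the link of each $j$-simplex is homeomorphic to $S^{d-j-1}$.

How many vertices does the fundamental group of $M$ force on $K$? For $d\ge3$, Brehm and K\"uhnel \cite{BK} showed that a combinatorial triangulation needs $2d+3$ vertices if $\pi_1(M)$ is non-trivial. Pave\v{s}i\'c \cite{P} raised the bound to $3d+1$ when $\pi_1(M)$ is not free. He first uses Alexander duality to find two disjoint simplices, of dimensions $d$ and $d-1$. To count the other vertices he invokes a deep theorem of Dranishnikov, Katz and Rudyak \cite{DKR}, which involves category weight and cup products with local coefficients, and then an estimate of the covering type. We are not aware of any other proof. Our aim is to show that the fundamental group can be computed directly, so that none of these tools is needed.

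The results are stated below. Section 2 contains two lemmas, with their proofs and their relation to earlier work, and Section 3 deduces the results from them.

We begin with Pave\v{s}i\'c's theorem \cite[Theorem 1.2]{P}.

\begin{theorem}\label{thm:main}
Let $M$ be a closed manifold of dimension $d\ge3$. If $\pi_1(M)$ is not free, then a combinatorial triangulation of $M$ cannot have fewer than $3d+1$ vertices.
\end{theorem}

The six-vertex projective plane shows that the assumption $d\ge 3$ is necessary.

We keep two ideas from \cite{P}: the choice of the two simplices, and the device of changing a complex one vertex at a time. The new step is to delete all the vertices outside the two simplices. If $K$ has at most $3d$ vertices, then at most $d-1$ are deleted, which is too few to change the fundamental group. What remains is a complex whose fundamental group is visibly free.

The argument uses so little about links that it adapts to all triangulations.

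\begin{theorem}\label{thm:all}
The bound of Theorem \ref{thm:main} holds for every triangulation of $M$, combinatorial or not.
\end{theorem}

As in \cite[Corollary 1.3]{P}, there is a consequence for \emph{homology spheres}, that is, manifolds with the integral homology of a sphere.

\begin{corollary}\label{cor:sphere}
If a homology sphere of dimension $d\ge 3$ can be triangulated with at most $3d$ vertices, then it is homeomorphic to $S^d$.
\end{corollary}

\section{Preliminaries}

We identify a simplex with its set of vertices, and we write $|S|$ for the cardinality of a set $S$. For a complex $K$, we denote by $K-S$ the subcomplex formed by the simplices that have no vertex in $S$. Connected complexes are understood to be non-empty.

\subsection{Deleting vertices}

Let $v\in S$ be a vertex of $K$, and put $T=S\setminus\{v\}$ and $L=\lk(v)$. Then $K-T$ is obtained from $K-S$ by attaching a cone along $L-T$:
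\begin{equation}\label{eq:cone}
K-T=(K-S)\cup v*(L-T).
\end{equation}
Suppose that $K-T$ and $L-T$ are connected. Then so is $K-S$, because an edge path through $v$ can be rerouted through $L-T$. By the Seifert-van Kampen theorem \cite[Theorem 1.20]{H}, the map $\pi_1(K-S)\to\pi_1(K-T)$ is onto, and its kernel is the normal closure of the image of $\pi_1(L-T)$.

Part (a) of the next lemma is a combinatorial form of general position. Part (b) is a relative of Balinski's theorem \cite{B} on the connectivity of graphs of polytopes. Higher-dimensional statements of this kind are well known for skeleta of complexes; see \cite{F} and \cite[Section 4]{GKN}. Both parts follow from one induction.

\begin{lemma}\label{lem:delete}
Let $S$ be a set of vertices in a combinatorial triangulation $K$ of a $d$-manifold, $d\ge1$.
\begin{itemize}
\item[(a)] If $S$ contains no $(d-1)$-simplex of $K$, then $K-S$ is connected and $\pi_1(K-S)\to\pi_1(K)$ is onto.
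\item[(b)] If $d\ge3$ and $|S|\le d-1$, then $K-S$ is connected and $\pi_1(K-S)\to\pi_1(K)$ is an isomorphism.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $|S|$, for all $K$ and $d$ at once. The case $S=\emptyset$ is trivial. Otherwise take $v$, $T$ and $L$ as in \eqref{eq:cone}, and note that $L$ is a combinatorial triangulation of $S^{d-1}$. By induction the conclusion holds for $K-T$. So it suffices to show that $L-T$ is connected in case (a) and simply-connected in case (b).

(a) Since $S$ contains the $0$-simplex $v$, we have $d\ge2$, so $L$ is connected. The set $T$ contains no $(d-2)$-simplex of $L$, for adding $v$ to it would give a $(d-1)$-simplex of $K$ contained in $S$. By induction $L-T$ is connected.

(b) Here $|T|\le d-2$. If $d\ge4$, then by induction $L-T$ is connected and $\pi_1(L-T)\cong\pi_1(S^{d-1})=1$. If $d=3$, then $L-T$ is a $2$-sphere with the open star of at most one vertex removed, so it is a sphere or a disc.
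\end{proof}

\subsection{Complexes spanned by two simplices}

The second lemma is a special case of a known fact: a complex whose vertices split into two sets spanning contractible subcomplexes is homotopy equivalent to a suspension (see \cite[Proposition 3.2]{GMMP}). We include a direct proof.

\begin{lemma}\label{lem:two}
If the vertex set of a connected complex is the disjoint union of two of its simplices $A$ and $B$, then its fundamental group is free.
\end{lemma}

\begin{proof}
Choose an edge $e_0$ from $A$ to $B$ and collapse the contractible subcomplex formed by $A$, $e_0$ and $B$ to a point. This preserves the homotopy type and leaves a cell complex with one vertex. Its fundamental group is generated by the edges from $A$ to $B$, subject to $e_0=1$ and one relation for each triangle that meets both $A$ and $B$. Such a triangle has one side inside $A$ or $B$ and two sides $e,e'$ from $A$ to $B$, so its relation is $e=e'$. A presentation whose relations only identify generators with each other or with $1$ defines a free group.
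\end{proof}

\section{Proofs}

We now prove the three results in the order in which they were stated.

\begin{proof} ({\bf of Theorem \ref{thm:main}})
Let $K$ be a combinatorial triangulation of $M$ with at most $3d$ vertices. We show that $\pi_1(K)$ is free. Choose a $d$-simplex $A$ and let $S$ be the set of vertices outside $A$.

If $S$ contains no $(d-1)$-simplex, then $\pi_1(K)$ is trivial by Lemma \ref{lem:delete}(a), because $K-S$ is the simplex $A$. Otherwise choose a $(d-1)$-simplex $B\subseteq S$ and put $C=S\setminus B$. Then
$$|C|\le 3d-(d+1)-d=d-1,$$
so by Lemma \ref{lem:delete}(b) the complex $K-C$ is connected and $\pi_1(K)\cong\pi_1(K-C)$. The vertex set of $K-C$ is $A\cup B$, so this group is free by Lemma \ref{lem:two}.
\end{proof}

\begin{proof} ({\bf of Theorem \ref{thm:all}})
Call a finite $d$-dimensional complex a \emph{homology $d$-manifold} if the link of each $j$-simplex has the integral homology of $S^{d-j-1}$. Every triangulation of $M$ is a homology $d$-manifold \cite[\S63]{M}. In a homology $d$-manifold, a vertex link $L$ is a homology $(d-1)$-manifold with the homology of $S^{d-1}$. In particular, $L$ is connected if $d\ge2$. If $d=3$, then $L$ is a closed surface and hence a $2$-sphere.

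The proof of Lemma \ref{lem:delete}(a) therefore applies unchanged to connected homology manifolds. So does the proof of (b), once $\pi_1$ is replaced by $H_1$ and the Seifert-van Kampen theorem by the Mayer-Vietoris sequence. Its last paragraph then shows that, for $d\ge 3$,
\begin{equation}\label{eq:perfect}
L-T \text{ is connected and } H_1(L-T)=0 \quad\text{whenever } |T|\le d-2.
\end{equation}

Let $K$ be a triangulation of $M$ with at most $3d$ vertices. As in the previous proof, either $\pi_1(K)$ is trivial, or we obtain $A$, $B$ and $C$ with $|C|\le d-1$. In the second case $K-C$ is connected by part (a), so $\pi_1(K-C)$ is free by Lemma \ref{lem:two}. Now restore the vertices of $C$ one at a time. By \eqref{eq:cone} and \eqref{eq:perfect}, each step attaches a cone along a connected subcomplex with perfect fundamental group. The image of a perfect group in a free group is trivial, since it is perfect and, by the Nielsen-Schreier theorem, free. Hence no step changes the fundamental group, and $\pi_1(K)$ is free.
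\end{proof}

\begin{proof} ({\bf of Corollary \ref{cor:sphere}})
The fundamental group is perfect, and it is free by Theorem \ref{thm:all}, so it is trivial. A simply-connected homology sphere is homotopy equivalent to $S^d$. It is therefore homeomorphic to $S^d$ by the topological Poincar\'e conjecture, which is a theorem in every dimension.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} M.~L. Balinski, \emph{On the graph structure of convex polyhedra in $n$-space}, Pacific J. Math. \textbf{11} (1961), 431--434.

\bibitem{BK} U. Brehm and W. K\"uhnel, \emph{Combinatorial manifolds with few vertices}, Topology \textbf{26} (1987), 465--473.

\bibitem{DKR} A. Dranishnikov, M. Katz and Yu. Rudyak, \emph{Small values of the Lusternik-Schnirelmann category for manifolds}, Geom. Topol. \textbf{12} (2008), 1711--1727.

\bibitem{F} G. Fl{\o}ystad, \emph{Cohen-Macaulay cell complexes}, in: Algebraic and Geometric Combinatorics, Contemp. Math. \textbf{423}, Amer. Math. Soc., 2006, 205--220.

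\bibitem{GKN} M. Goff, S. Klee and I. Novik, \emph{Balanced complexes and complexes without large missing faces}, Ark. Mat. \textbf{49} (2011), 335--350; arXiv:0907.1669.

\bibitem{GMMP} D. Govc, W. Marzantowicz, {\L}.~P. Michalak and P. Pave\v{s}i\'c, \emph{Fundamental groups of small simplicial complexes}, arXiv:2511.02586.

\bibitem{H} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{M} J.~R. Munkres, \emph{Elements of Algebraic Topology}, Addison-Wesley, 1984.

\bibitem{P} P. Pave\v{s}i\'c, \emph{Triangulations with few vertices of manifolds with non-free fundamental group}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{149} (2019); arXiv:1801.05069. Statement numbers refer to the arXiv version.

\end{thebibliography}

\end{document}
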